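\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}

\newcommand{\ite}{\par\smallskip\noindent$\bullet$~}
\newcommand{\first}{\operatorname{first}}
\newcommand{\last}{\operatorname{last}}

\title{Counting Kreweras walks by pointing a leaf}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 05A15}
\keywords{Kreweras walk, unary-binary tree, cubic map, triangulation, bijection}

\begin{document}

\begin{abstract}
Bernardi explained Kreweras' formula for quadrant walks with West, South and
North-East steps by a bijection with cubic maps carrying a depth-first search
tree. We give a short proof of his theorem. Cutting a half-plane excursion of
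length $3n$ at its first exits from translated quadrants turns it into a
unary-binary tree, pointed at one of its $n+1$ leaves. In each tree, exactly one
leaf corresponds to a Kreweras walk. This proves the formula bijectively, with no
use of maps. Closing up the tree then gives Bernardi's bijection and the number
of loopless triangulations.
\end{abstract}

\maketitle

\section{\textbf{Introduction}}

A \emph{Kreweras walk} starts at the origin, takes steps $a=(-1,0)$, $b=(0,-1)$
and $c=(1,1)$, and never leaves the quadrant $i,j\geq0$. By a theorem of Kreweras
\cite{Kreweras}, the number of such walks that are back at the origin after $3n$
steps is
\begin{equation}\label{eq:kn}
k_n=\frac{4^n}{(n+1)(2n+1)}\binom{3n}{n}.
\end{equation}
There are several proofs by recurrences or functional equations
\cite{Niederhausen,Gessel,MBM,BBR}. The first combinatorial proof is due to
Bernardi \cite{Bernardi}. He encoded walks in a half-plane by cubic maps with a
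special spanning tree and a marked edge, and identified the Kreweras walks among
them. His argument also yields Mullin's formula \cite{Mullin} for the number of
rooted loopless triangulations with $3n$ edges,
\begin{equation}\label{eq:tn}
t_n=\frac{2^n}{(n+1)(2n+1)}\binom{3n}{n},
\end{equation}
of which another bijective proof appears in \cite{PS}.

Bernardi builds the map one letter at a time. Most of his proof consists in
finding the inverse operations and following the planarity, the bridges and the
dangling half-edges of the intermediate maps. The construction was later extended
to percolated triangulations by Bernardi, Holden and Sun \cite{BHS}, and recast
as a mating of trees by Biane \cite{Biane}. In this paper we reprove Bernardi's
theorem by reading the walk in larger pieces, which we call \emph{blocks}. One
induction on trees then gives \eqref{eq:kn}. Maps come afterwards, and need a
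single application of the Jordan curve theorem.

The comparison with half-plane walks, and the bijection we end up with, are
Bernardi's. Our two tools also have precedents. Up to time reversal, blocks are
the spine steps and cone excursions that are used in \cite{BHS}, and in
\cite{GKK}, to read properties of the triangulation on the walk once the
bijection is known. Our trees are planar $\lambda$-terms without closed subterms,
with a left and a right abstraction as in Lambek's calculus \cite{Lambek}. The
passage from $\lambda$-terms to cubic maps comes from \cite{BGJ,Zeilberger}, and
a general bijective method for trees of this kind is developed in \cite{DS}. The
contribution of this paper is the direct bijection between walks and trees
pointed at an \emph{arbitrary} leaf (Theorem~\ref{thm:W}), and the proof that
results from it.

\section{\textbf{How the proofs work}}

\ite Section~\ref{sec:prelim} counts the \emph{excursions}, that is, the walks
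that stay in the half-plane $i+j\geq0$ and end on its boundary. There are
$e_n=\frac{4^n}{2n+1}\binom{3n}{n}$ of length $3n$. It also introduces blocks and
trees.

\ite Section~\ref{sec:W} matches the excursions of length $3n$ with the pairs
made of a tree and one of its $n+1$ leaves. One leaf of each tree is \emph{free},
and the excursion is a Kreweras walk exactly when that leaf is chosen. Hence
$e_n=(n+1)k_n$, which is \eqref{eq:kn}.

\ite Section~\ref{sec:maps} closes the trees into maps. This gives the main
results of \cite{Bernardi}, namely its Theorems 4.7 and 6.1 in the numbering of
the arXiv version. Section~\ref{sec:Phi}, which can be skipped, checks that the
bijection is exactly the one defined there.

\ite Section~\ref{sec:count} shows that each map comes from $2^n$ trees, which
gives \eqref{eq:tn}. Section~\ref{sec:ext} treats walks ending at $(i,0)$.

\smallskip
The only enumerative result that we quote is the cycle lemma.

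\section{\textbf{Preliminaries}}\label{sec:prelim}

\subsection{Meanders and blocks}
A word on $\{a,b,c\}$ is identified with a walk starting at the origin, and
$|w|_c$ is the number of letters $c$ in $w$. The \emph{height} of a point $(i,j)$
is $i+j$. A \emph{meander} is a walk whose height is never negative. An excursion
is thus a meander of final height $0$. Its \emph{size} is $n=|w|_c$, and its
length is $3n$.

\begin{prop}\label{prop:cycle}
For $r\geq1$, there are $4^n\frac{r}{3n+r}\binom{3n+r}{n}$ sequences of $r$
excursions of total size $n$. In particular, there are
$e_n=\frac{4^n}{2n+1}\binom{3n}{n}$ excursions of size $n$.
\end{prop}

\begin{proof}
Replace $c$ by $+2$ and both $a$ and $b$ by $-1$, add a step $-1$ after each
excursion, and concatenate. This is a $4^n$-to-$1$ mapping onto the sequences of
$n$ steps $+2$ and $2n+r$ steps $-1$ whose partial sums first reach $-r$ at the
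last step. The cycle lemma \cite[Section 5.3]{Stanley} states that, for any
arrangement of these steps, exactly $r$ of the $3n+r$ cyclic shifts have this
property.
\end{proof}

A \emph{block} is a word of one of the following four types:
\[
a,\qquad b,\qquad cva,\qquad cvb,
\]
where $v$ is a Kreweras walk, possibly empty, ending on the axis $i=0$ in the
third case and on the axis $j=0$ in the fourth. In other words, a block beginning
with $c$ stops as soon as the walk that follows this $c$ leaves its own quadrant.
So no block is a proper prefix of another, and a word has at most one
factorization into blocks. A \emph{block meander} is a meander that has one, such
as $(ca)(cb)(a)(a)(ccaa)(b)(a)$.

\begin{lemma}\label{lem:blocks}
Excursions, and Kreweras walks ending on an axis, are block meanders.
\end{lemma}

\begin{proof}
Cut blocks off the front of the walk $w$ for as long as possible. If something is
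left, then $w=ucv$ where $v$ is a Kreweras walk. Both coordinates of the endpoint
of $w$ are then larger than those of the endpoint of $u$. So $w$ ends at positive
height if it is a meander, and off the axes if it is a Kreweras walk.
\end{proof}

\subsection{Binding trees}
Our trees are plane, and are drawn growing upwards. Each leaf is \emph{free} or
\emph{bound}. The \emph{binding trees} are those generated by three rules.

\ite The one-node tree $\circ$ is a binding tree, and its leaf is free.

\ite If $S$ and $R$ are binding trees, so is the tree $[S,R]$ formed by a binary
node with left subtree $S$ and right subtree $R$. Its free leaves are those of
$S$ and of $R$.

\ite If $S$ is a binding tree with at least two free leaves, so are the trees
$S^a$ and $S^b$ formed by putting a unary node labelled $a$ or $b$ under $S$. A
node $a$ \emph{binds} the leftmost free leaf of $S$, and a node $b$ binds the
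rightmost one. The other free leaves stay free.

\smallskip
Every binding tree $T$ has a free leaf. We write $\first T$ and $\last T$ for its
leftmost and rightmost free leaves. The \emph{excess} of $T$ is its number of
free leaves minus one, and its \emph{size} is its number of unary nodes. A tree
of size $n$ and excess $k$ has $n+k+1$ leaves, hence $n+k$ binary nodes. A
\emph{pointed tree} is a pair $(T,\ell)$, where $\ell$ is any leaf, free or
bound, of a binding tree $T$.

\subsection{Planar maps and depth trees}
These notions, taken from \cite{Bernardi}, are not needed before
Section~\ref{sec:maps}. A \emph{map} is a connected graph drawn on the oriented
sphere without crossings, up to deformation, with loops and multiple edges
allowed. One half-edge, the \emph{root}, is distinguished. It belongs to the
\emph{root-edge} and hangs from the \emph{root-vertex} $v_0$. The map is
\emph{$2$-near-cubic of size $n$} if $v_0$ has degree $2$ and there are $2n$
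other vertices, all of degree $3$. It then has $3n+1$ edges.

Given a spanning tree, the edges outside it are \emph{external}. A vertex $u$ is
an \emph{ancestor} of $v$ if it lies on the tree path from $v_0$ to $v$, ends
included. The tree is \emph{normal} if each external edge joins a vertex to one
of its ancestors. A \emph{depth tree} is a normal spanning tree for which the
root-edge is external. A \emph{depth-map} is a map with a chosen depth tree, and
a \emph{marked-depth-map} also has a chosen external edge.

\section{\textbf{A bijection between meanders and pointed trees}}\label{sec:W}

We walk down from the pointed leaf and write one block for each node that we
meet.

\begin{Def}\label{def:W}
The word $W(T,\ell)$ is empty if $T=\circ$. Otherwise, let $S$ be the subtree of
the bottom node that contains $\ell$, and set
\begin{align*}
W(S^a,\ell)&=W(S,\ell)\,a,& W([S,R],\ell)&=W(S,\ell)\;c\,W(R,\first R)\,a,\\
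W(S^b,\ell)&=W(S,\ell)\,b,& W([R,S],\ell)&=W(S,\ell)\;c\,W(R,\last R)\,b.
\end{align*}
\end{Def}

For example, the three leaves of $[[\circ,\circ]^a,\circ]^b$ give, from left to
right, the excursions $caacab$, $cbacab$ and $ccbabb$. The middle leaf is the
free one, and only the middle word is a Kreweras walk.

\begin{thm}\label{thm:W}
The mapping $W$ is a bijection from pointed trees to block meanders. Moreover,
for $w=W(T,\ell)$:
\begin{enumerate}
\item[(i)] $T$ has $|w|_c+1$ leaves, and its excess is the final height of $w$;
\item[(ii)] $w$ is a Kreweras walk if and only if $\ell$ is free. In that case
$w$ ends at $(i,j)$, where $i$ and $j$ count the free leaves to the left and to
the right of $\ell$.
\end{enumerate}
\end{thm}

We first draw the consequence. By Lemma~\ref{lem:blocks} and (i), the excursions
of size $n$ correspond to the pointed trees of excess $0$ and size $n$. Such a
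tree has $n+1$ leaves, of which exactly one is free. By (ii), moving the point to
the free leaf is therefore an $(n+1)$-to-$1$ mapping from the excursions of size
$n$ onto the Kreweras walks among them. Proposition~\ref{prop:cycle} now gives
Kreweras' formula.

\begin{cor}\label{cor:kn}
The number of Kreweras walks of length $3n$ ending at the origin is
\[
k_n=\frac{e_n}{n+1}=\frac{4^n}{(n+1)(2n+1)}\binom{3n}{n}.
\]
\end{cor}

\begin{proof}[Proof of Theorem~\ref{thm:W}]
Exchanging left with right and $a$ with $b$ preserves all the definitions. So it
is enough to consider the two rules ending in $a$.

\ite\emph{The word $w$ is a block meander satisfying} (i) \emph{and} (ii).
We use induction on $T$, the case $T=\circ$ being clear. Put $w'=W(S,\ell)$.

Let $T=S^a$, so that $w=w'a$. The excess of $S$ is positive, so $w$ is a meander,
and the excess and the final height both drop by $1$. If $\ell$ is bound in $S$,
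it is bound in $T$, and $w$ leaves the quadrant because $w'$ does. If $\ell$ is
free in $S$, then $w'$ is a Kreweras walk, ending at $(i,j)$ say. When $i=0$, the
new node binds $\ell$ and the new step leaves the quadrant. When $i>0$, the new
node binds a leaf to the left of $\ell$, and $w$ ends at $(i-1,j)$.

Let $T=[S,R]$, and let $k$ be the excess of $R$. By induction, $v=W(R,\first R)$
is a Kreweras walk ending at $(0,k)$. Hence $cva$ is a block. It is also a
Kreweras walk, ending at $(0,k+1)$. So $w=w'cva$ is a block meander, and it is a
Kreweras walk if and only if $w'$ is. On the side of trees, $\ell$ keeps its
status, and $R$ adds $|v|_c+1$ leaves to the right of $\ell$, of which $k+1$ are
free. This proves (i) and (ii).

\ite\emph{Each block meander $w$ has exactly one preimage.}
We use induction on the length. The empty word comes only from $\circ$. Otherwise
write $w=w'\beta$, where $\beta$ is the last block. We have just seen that each
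of the four rules appends one block to a block meander. So the type of $\beta$
dictates the rule, and $(S,\ell)$ must be the unique preimage of $w'$.

If $\beta=a$, then $w'$ ends at positive height, so $S$ has at least two free
leaves by (i). Thus $(S^a,\ell)$ exists, and it is the only preimage.

If $\beta=cva$, then $v$ is a block meander by Lemma~\ref{lem:blocks}, so it has
a unique preimage $(R,\ell')$. Since $v$ is a Kreweras walk ending on the axis
$i=0$, we have $\ell'=\first R$ by (ii). Thus $([S,R],\ell)$ is the only
preimage.
\end{proof}

\section{\textbf{A bijection between trees and cubic depth-maps}}\label{sec:maps}

Let $T$ be a binding tree. Regard each leaf as a half-edge dangling from its
father. Give each unary node an extra half-edge, its \emph{stem}, placed to the
left of its child if the label is $a$ and to the right if it is $b$.

\begin{Def}
Let $T$ have excess $0$. Plant $T$ on a new vertex $v_0$ carrying one stem, which
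is the root. The \emph{closure} of $T$ is obtained by gluing the free leaf to the
root, and each bound leaf to the stem of the node that binds it. The edges made
by gluing are declared external.
\end{Def}

Thus the leaves of $T$ become the external edges, and the free leaf becomes the
root-edge. The closure of $\circ$ is a loop.

\begin{prop}\label{prop:closure}
Closure is a bijection from binding trees of excess $0$ and size $n$ to
bridgeless $2$-near-cubic depth-maps of size $n$.
\end{prop}

For an excursion $w=W(T,\ell)$, let $\Theta(w)$ be the closure of $T$, marked at
the edge of $\ell$. Theorem~\ref{thm:W} and Proposition~\ref{prop:closure}
immediately give Bernardi's theorem.

\begin{thm}\label{thm:main}
The mapping $\Theta$ is a bijection from excursions of size $n$ to bridgeless
$2$-near-cubic marked-depth-maps of size $n$. The marked edge is the root-edge if
and only if the excursion is a Kreweras walk. Hence Kreweras walks of length $3n$
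ending at the origin are in bijection with bridgeless $2$-near-cubic depth-maps
of size $n$.
\end{thm}

\begin{proof}[Proof of Proposition~\ref{prop:closure}]
For $n=0$ the only map is the loop, so we assume $n\geq1$. Write $T_v$ for the
subtree of $T$ that starts at a node $v$.

\ite\emph{The closure is a bridgeless $2$-near-cubic depth-map of size $n$.}
Any binding tree can be drawn without crossings, with its bound leaves glued and
its free leaves pointing upwards, in order. Indeed, for a binary node we put two
drawings side by side, and for a unary node we bend an outermost free leaf down
to the stem. The free leaf is glued to the root in the same way. There are $2n$
vertices of degree $3$, and each external edge joins a vertex to an ancestor.
External edges are not bridges. Neither is the tree edge below a vertex $v$,
because $T_v$ has a free leaf, and this leaf is glued outside $T_v$.

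\ite\emph{A bridgeless $2$-near-cubic depth-map determines a labelled tree $T$.}
The map has no loop, since a loop at a vertex of degree $3$ forces a bridge. Cut
each external edge, and call its half at the ancestor a stem and its other half a
leaf. The root is a stem. A vertex carrying a stem has a proper descendant, hence
a son, so a vertex other than $v_0$ carries at most one stem. If it carries one,
label it $a$ or $b$ according to the side of the stem. Erasing $v_0$ and the
stems leaves a plane unary-binary tree $T$ with $n$ unary nodes. This is the only
possible preimage of the map.

\ite\emph{The tree $T$ is a binding tree, and the map is its closure.}
We show by induction that each $T_v$ is a binding tree whose bound leaves are
glued as in the closure and whose free leaves are glued outside $T_v$. This is
clear when $v$ is a leaf or a binary node. Suppose that $v$ is unary, with label
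$a$ say, and let $S$ be the subtree above it. The stem of $v$ is glued to a leaf
$\ell$ of $S$, which is free in $S$ by induction. The other free leaves of $S$
are glued to proper ancestors of $v$. There is at least one of them, or else the
edge below $v$ would be a bridge.

Consider the cycle that climbs the tree from $v$ to $\ell$ and returns through
the stem of $v$. The edge below $v$ lies on the right of this cycle, and
therefore so do all proper ancestors of $v$. The leaves of $S$ to the left of
$\ell$ lie on its left. By the Jordan curve theorem, none of them is glued to a
proper ancestor of $v$, so none is free in $S$. Hence $\ell=\first S$, which
completes the induction. Finally, the free leaves of $T$ are those glued to
$v_0$, so there is exactly one.
\end{proof}

\section{\textbf{Why $\Theta$ is Bernardi's mapping $\Phi$}}\label{sec:Phi}

We recall the definition of $\Phi$ from \cite{Bernardi}. A \emph{growing map} has
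a spanning tree and some dangling half-edges, all in one face. One of them is the
\emph{head}. We call the others \emph{legs}, and list them in their order around
that face, starting on the left of the head.

The operation $\varphi_a$ extends the head into a tree edge, whose new endpoint
carries the new head and, on its left, a new leg. This leg goes to the front of
the list. The operation $\varphi_b$ is the mirror image, and its new leg goes to
the back. The operation $\varphi_c$ applies when one of the first and last legs
hangs from a proper ancestor of the endpoint of the other. It glues the head to
the former and makes the latter the head, so both leave the list. For
$w=w_1\cdots w_m$, put $\varphi_w=\varphi_{w_1}\circ\cdots\circ\varphi_{w_m}$.
Let $M_0$ be a single vertex with a head and one leg, the root. For an excursion
$w$, the map $\Phi(w)$ is obtained from $\varphi_w(M_0)$ by gluing the head to
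the remaining leg and marking the new edge.

\begin{prop}\label{prop:Phi}
The mapping $\Phi$ is defined on every excursion, and $\Phi=\Theta$.
\end{prop}

\begin{proof}
Let $w=W(T,\ell)$, with $T$ of any excess $k$. Let $M$ be a growing map whose
legs hang from ancestors of the endpoint of the head. Assume either that $M$ has
exactly $k+1$ legs, or that it has more and $\ell$ is free. Keeping the order,
assign the first legs to the free leaves on the left of $\ell$, and the last legs
to those on its right. We claim that \emph{$\varphi_w$ plants $T$ on the head of
$M$, glues each leaf other than $\ell$ to its stem or its assigned leg, and makes
$\ell$ the head}. The case $M=M_0$, $k=0$ is the proposition. The claim is clear
for $T=\circ$. For the induction, put $w'=W(S,\ell)$. By symmetry there are two
cases.

\ite If $T=S^a$, then $\varphi_w=\varphi_{w'}\circ\varphi_a$. First $\varphi_a$
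creates the bottom node and puts its stem at the front of the list. Now apply the
claim to $(S,\ell)$. The stem is assigned to $\first S$, unless that leaf is
$\ell$, and the other assignments are unchanged.

\ite If $T=[S,R]$, then
$\varphi_w=\varphi_{w'}\circ\varphi_c\circ\varphi_v\circ\varphi_a$ with
$v=W(R,\first R)$. First $\varphi_a$ creates the bottom node, with a leg $t$ at
the front of the list. By the claim for $R$, the operation $\varphi_v$ plants $R$
to the right of $t$, makes $\first R$ the head, and glues the other free leaves
of $R$ to the last legs. The first leg is still $t$. The last one is now the leg
of $M$ assigned to $\first R$, and it hangs from a proper ancestor of the
endpoint of $t$. So $\varphi_c$ glues $\first R$ to this leg and makes $t$ the
head. The claim for $(S,\ell)$ finishes the proof.
\end{proof}

\section{\textbf{Counting depth trees and loopless triangulations}}\label{sec:count}

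The next lemma is a recursive form of the count of depth-first searches in
\cite[Section 7]{Bernardi}. For a connected graph $G$, let $\gamma(G)$ be the
number of edges outside a spanning tree.

\begin{lemma}\label{lem:normal}
Let $G$ be a connected loopless graph with degrees at most $3$, rooted at a
vertex $r$ of degree at most $2$. Then $G$ has $2^{\gamma(G)}$ normal spanning
trees.
\end{lemma}

\begin{proof}
A normal tree has no edge of $G$ between two of its branches at $r$. Choosing one
therefore amounts to choosing, for each component $C$ of $G-r$, one of the $d_C$
edges from $r$ to $C$, and a normal tree of $C$ rooted at the end of that edge.
This end has degree at most $2$ in $C$. Since $d_C\in\{1,2\}$, induction gives
$\prod_C d_C\,2^{\gamma(C)}=\prod_C2^{d_C-1+\gamma(C)}=2^{\gamma(G)}$ trees.
\end{proof}

\begin{thm}\label{thm:tn}
For $n\geq1$, every bridgeless $2$-near-cubic map of size $n$ has $2^n$ depth
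trees. The number of bridgeless cubic maps with $3n$ edges, and of loopless
triangulations with $3n$ edges, is given by \eqref{eq:tn}.
\end{thm}

\begin{proof}
The depth trees are the normal trees of the graph obtained by deleting the
root-edge. This graph is connected and loopless, with $3n$ edges and $2n+1$
vertices, so Lemma~\ref{lem:normal} gives $2^n$ of them. By
Theorem~\ref{thm:main}, there are $k_n/2^n$ bridgeless $2$-near-cubic maps of
size $n$. Each arises from a unique bridgeless cubic map with $3n$ edges by
inserting $v_0$ in the root-edge, with the new root facing the old one. The duals
of bridgeless cubic maps are the loopless triangulations.
\end{proof}

\section{\textbf{Extensions and an open problem}}\label{sec:ext}

Let $k_{n,i}$ be the number of Kreweras walks of length $3n+2i$ ending at
$(i,0)$. By Theorem~\ref{thm:W}, these walks correspond to the binding trees of
size $n$ and excess $i$, pointed at their last free leaf.

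\subsection{Near-cubic maps}
For $i\geq1$, we close such a tree by giving $v_0$ a total of $i+1$ stems and
gluing them to the free leaves in the only planar way. The stem of the last free
leaf is the root. The result has $3n+2i+1$ edges, a root-vertex of degree $i+2$,
and all other degrees equal to $3$. A map with these degrees is
\emph{non-separable} if it is loopless, bridgeless, and stays connected when
$v_0$ is deleted. The last condition says that a depth tree has a single edge at
$v_0$.

The proof of Proposition~\ref{prop:closure} now applies unchanged. It shows that
closure is a bijection onto these non-separable maps, equipped with a depth tree
containing the edge that follows the root counterclockwise. By
Lemma~\ref{lem:normal}, applied after deleting $v_0$, each map has $2^n$ such
trees. So there are $k_{n,i}/2^n$ maps, as stated in \cite[Section 8]{Bernardi}.

That paper asks which walks encode these depth-maps when an arbitrary external
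edge is marked. The claim in the proof of Proposition~\ref{prop:Phi}, applied to
a single vertex with $i+1$ legs, gives the answer: they are the block meanders of
length $3n+2i$ and final height $i$.

\subsection{Walks ending at $(i,0)$}
The trees also lead quickly to Kreweras' formula for $k_{n,i}$. The proof is an
instance of the quadratic method \cite{Brown} and, unlike the previous ones, it
is not bijective.

\begin{thm}
For $n,i\geq0$,
\[
k_{n,i}=\frac{4^n(2i+1)}{(n+i+1)(2n+2i+1)}\binom{2i}{i}\binom{3n+2i}{n}.
\]
\end{thm}

\begin{proof}
Let $Q\in\mathbb Z[x][[t]]$ count binding trees, with $t$ marking the leaves and
$x$ the excess, and let $Q_0=Q|_{x=0}$. The three rules give
\begin{equation}\label{eq:Q}
Q=t+xQ^2+2(Q-Q_0)/x.
\end{equation}
The series $B=\partial Q/\partial t=1+O(t)$ counts pointed trees. By
Theorem~\ref{thm:W}, its value at $x=0$ is $E=\sum_n e_nt^n$. Put $D=x-2-2x^2Q$.
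Then \eqref{eq:Q} and its derivative in $t$ give
\[
D^2=(x-2)^2+8Q_0x^2-4tx^3,\qquad BD=x-2E.
\]
As $B$ is invertible, the cubic polynomial $D^2$ has a double root at $x=2E$. Its
leading and constant coefficients then force $D^2=(x-2E)^2(E^{-2}-4tx)$. Hence
\[
B=\frac{E}{\sqrt{1-4txE^2}}=\sum_{i\geq0}\binom{2i}{i}t^ix^iE^{2i+1}.
\]
The coefficient of $t^{n+i}x^i$ in $B$ is $(n+i+1)k_{n,i}$, and
Proposition~\ref{prop:cycle} with $r=2i+1$ gives the coefficient of $t^n$ in
$E^{2i+1}$.
\end{proof}

Thus block meanders of length $3n+2i$ and final height $i$ are $\binom{2i}{i}$
times as numerous as sequences of $2i+1$ excursions of total size $n$. We do not
have a direct bijection explaining this for general $i$.

\end{document}
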